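\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\R{{\mathbb R}}
\def\cD{{\cal D}}
\def\cV{{\cal V}}
\def\cR{{\cal R}}
\def\cB{{\cal B}}
\def\ep{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The General Static AdS Dyon and its Thermodynamics}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We classify the non-extremal static AdS black holes, with spherical or planar
symmetry, in the Kaluza-Klein truncation of four-dimensional maximal gauged
supergravity. We prove that there is exactly one black hole for each choice of
the charges $(Q,P)$, of an entropy above the attractor value $S_*(Q,P)$, and of
the leading coefficient $\phi_1$ of the scalar at infinity, and that there are
no others. This establishes the four-parameter family conjectured by L\"u, Pang
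and Pope, whose exact dyon forms a three-parameter subfamily. We show that the
energy is strictly convex in $\phi_1$. Dyons with arbitrary charges then exist
with AdS-invariant scalar boundary conditions, and they obey the ordinary first
law. For Dirichlet or Neumann conditions they are unique and have no growing
radial modes.

\tableofcontents

\section{Introduction}

Four-dimensional maximal gauged supergravity has a consistent truncation to the
metric, one dilaton and one $U(1)$ gauge field, with Lagrangian
\be
{\cal L}=\sqrt{-g}\Big[R-\tfrac12(\partial\phi)^2-\tfrac14e^{-\sqrt3\phi}F^2
+6g^2\cosh\frac{\phi}{\sqrt3}\Big]\,.\label{lag}
\ee
L\"u, Pang and Pope \cite{lpp} found an exact static black hole in this theory,
labelled by its mass $M$ and its electric and magnetic charges $(Q,P)$. In terms
of the area radius $\rho$, the scalar falls off as
$\phi=\phi_1/\rho+\phi_2/\rho^2+\cdots$. Both coefficients are fixed by
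$(M,Q,P)$, so a generic change of the charges also changes the scalar boundary
condition, and the first law acquires an extra term $XdY$. They suggested that
their solution belongs to a four-parameter family in which the scalar hair is
independent, and that this family would clarify the meaning of $(X,Y)$ and of
the associated Legendre transformation.

The exact solution has since been generalised considerably. Chow and Comp\`ere
\cite{cc} obtained the static eight-charge black hole of the gauged STU model.
Rotation was added recently in \cite{malu,wz}, and acceleration and NUT charge
in \cite{acc}. None of these families has an independent parameter for the
scalar hair. The mass is accordingly non-integrable in general \cite{cc}, and
imposing a scalar boundary condition on the exact dyon removes one of its three
parameters \cite{cfm}.

Less is known when the hair is independent. Neutral hairy black holes have been
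constructed numerically \cite{hm,lpw}, and the existence of the four-parameter
dyons was asserted in \cite{lpw}, without a construction. The existence theorems
we know for this type of system are perturbative, and give solutions close to a
known black hole \cite{cdk,zheng}.

In this paper we solve the static problem for (\ref{lag}), for spherical ($k=1$)
and planar ($k=0$) symmetry, with no restriction on the size of the charges or
of the hair. Define $S_*(Q,P)=0$ if $PQ=0$. Otherwise let $S_*=\pi\rho_*^2$,
where $\rho_*$ is determined by the AdS$_2$ attractor equations (see, for
example, \cite{goulart})
\be
\begin{aligned}
8Q^2e^{\sqrt3\phi_*}&=k\rho_*^2+g^2\rho_*^4\big(2e^{\phi_*/\sqrt3}+e^{-\phi_*/\sqrt3}\big)\,,\\
8P^2e^{-\sqrt3\phi_*}&=k\rho_*^2+g^2\rho_*^4\big(e^{\phi_*/\sqrt3}+2e^{-\phi_*/\sqrt3}\big)\,.
\end{aligned}\label{attractor}
\ee
We prove the following for every $g>0$.

\begin{itemize}
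\item[(I)] Every non-extremal static AdS black hole with these symmetries has
entropy $S>S_*(Q,P)$. For each $(S,Q,P)$ with $S>S_*(Q,P)$, and each
$\phi_1\in\R$, there is exactly one such black hole. It depends analytically on
these four parameters.

\item[(II)] The energy $E=M-\frac1{12}g^2\phi_1\phi_2$, as a function of
$(S,Q,P,\phi_1)$, satisfies
\be
dE=TdS+\Phi_Q\,dQ+\Phi_P\,dP-\tfrac14g^2\phi_2\,d\phi_1\,,\label{first}
\ee
\be
\frac{\partial^2E}{\partial\phi_1^2}>0\,,\qquad
E>\frac{g^2|\phi_1|^3}{24\sqrt3}\,.\label{convex}
\ee

\item[(III)] For each $(S,Q,P)$ with $S>S_*(Q,P)$ there is exactly one black
hole with $\phi_1=0$, and exactly one with $\phi_2=0$. There is at least one
with $\phi_2=c\,\phi_1^2/(2\sqrt3)$ for every $|c|<1$, and, if $k=1$, also for
$c=\pm1$.
\end{itemize}
The solutions are not obtained in closed form. The proofs rest on inequalities
that hold throughout the exterior of any black hole.

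In section 2, we derive these inequalities, the asymptotic expansion and the
first law. In section 3, we show that $\phi_1$ changes whenever the horizon
value of the scalar is varied at fixed $(S,Q,P)$. This is the key step, and it
also gives convexity and radial stability. In section 4, we prove (I). In
section 5, we complete the proof of (II), deduce (III), and return to the pair
$(X,Y)$. We conclude in section 6.

\section{Static Dyonic AdS Black Holes}

\subsection{Local solutions}

We set Newton's constant to one, and write $\phi=2\sqrt3\,z$ and
\be
ds^2=-Ne^{-2\chi}dt^2+\frac{d\rho^2}{N}+\rho^2d\Omega_k^2\,,\qquad
F=\frac{4Qe^{6z-\chi}}{\rho^2}\,dt\wedge d\rho+4P\,\omega_k\,.\label{ansatz}
\ee
Here $d\Omega_k^2$ has curvature $k$, area form $\omega_k$ and total area $4\pi$,
and the Maxwell equations have been solved. There is no loss in using $\rho$ as
a coordinate. The Raychaudhuri equation makes $\rho$ a concave function of the
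affine parameter on outgoing radial null geodesics, so if it tends to infinity,
its derivative is positive from the horizon outwards.

By a \emph{black hole} we shall mean a solution that is regular on
$\rho_0\le\rho<\infty$, where $\rho_0>0$, such that $N$ has a simple zero at
$\rho_0$, $N>0$ for $\rho>\rho_0$, and $z\to0$ at infinity. No fall-off rate is
assumed. The entropy is $S=\pi\rho_0^2$.

Let a dot denote the derivative with respect to $u=\log\rho$, and define
\be
\begin{gathered}
p=\dot z\,,\qquad G_\pm=\tfrac32g^2\rho^2e^{\pm2z}\,,\qquad
\ep_+=\frac{4Q^2e^{6z}}{\rho^2}\,,\qquad \ep_-=\frac{4P^2e^{-6z}}{\rho^2}\,,\\
U(\rho,z)=k+G_++G_--\ep_+-\ep_-\,.
\end{gathered}
\ee
We then have
\be
\dot G_\pm=(2\pm2p)G_\pm\,,\qquad \dot\ep_\pm=(-2\pm6p)\ep_\pm\,,\qquad
\tfrac16U_z=\tfrac13(G_+-G_-)-\ep_++\ep_-\,,\label{rates}
\ee
where $U_z=\partial U/\partial z$. With $w=\rho e^{-\chi}$ and
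\be
\cD f\equiv\dot f+(1+3p^2)f\,,
\ee
the equations of motion reduce to
\be
\dot\chi=-3p^2\,,\qquad \cD N=U\,,\qquad \cD(Np)=-\tfrac16U_z\,.\label{eom}
\ee
The first of these implies $\cD f=w^{-1}\,d(wf)/du$. Thus \emph{a function that
is positive on the horizon and obeys $\cD f\ge0$ is positive everywhere
outside}. The scalar equation can also be written as
\be
N\dot p=-H\,,\qquad H\equiv pU+\tfrac16U_z\,,\label{pdot}
\ee
and it implies
\be
\cD(Np^2)=-p^2U-\tfrac13pU_z\,.\label{Np2}
\ee
The equations are invariant under the reflection $(z,Q,P)\to(-z,P,Q)$, which we
shall often use.

On the horizon, $H=0$ and $\dot N=U>0$. Conversely, any data $(\rho_0,z_0,Q,P)$
with $U(\rho_0,z_0)>0$ determine a unique local solution, up to the constant in
$\chi$. To see this, integrate (\ref{eom}) from the horizon $u_0$:
\be
p=-\frac{\int_{u_0}^uwU_z}{6\int_{u_0}^uwU}\,,\qquad N=\frac1w\int_{u_0}^uwU\,,\qquad
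z=z_0+\int_{u_0}^up\,,\qquad \log\frac{w}{w_0}=\int_{u_0}^u(1+3p^2)\,.
\ee
For bounded $p$, the functions $z$ and $\log w$ depend on $p$ with Lipschitz
constant $O(|u-u_0|)$ in the supremum norm. The first formula is therefore a
contraction on a short interval. It is also a contraction for holomorphic
functions on a small disc, so the solution is analytic in $u$ and in the horizon
data.

\subsection{Bounds on the exterior solution}

We first show that every black hole satisfies
\be
|p|<1\,.\label{pbound}
\ee
From (\ref{eom}),
\be
\cD\big[N(1-p)\big]=K\,,\qquad K\equiv U+\tfrac16U_z=k+\tfrac43G_++\tfrac23G_--2\ep_+\,.
\ee
The functions $1/G_+$, $G_-/G_+$ and $\ep_+/G_+$ have logarithmic derivatives
$-2-2p$, $-4p$ and $4(p-1)$. Hence $K/G_+$ has a strictly negative derivative
wherever $p\ge1$.

Suppose that $u_1$ is the first point at which $p\ge1$. Then $N(1-p)=0$ and
$K\le0$ at $u_1$. If $u_1=u_0$, this is because $K=(1-p)U$ on the horizon.
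Otherwise it is because $wN(1-p)$ is positive immediately before $u_1$. It
follows that $K<0$, and hence $p>1$, immediately after $u_1$. While these two
inequalities hold, both $K/G_+$ and $wN(1-p)$ decrease, so they hold all the way
to infinity. This contradicts $z\to0$. The reflection excludes $p\le-1$. In
particular,
\be
U\pm\tfrac16U_z>0\qquad\hbox{on the horizon.}\label{horizon}
\ee

Next we bound $N$. Define
\be
m=k+\tfrac13(G_++G_-)-N(1-p^2)\,,\qquad n=k+\tfrac14G_++\tfrac12G_--N(1+p)\,.\label{mn}
\ee
Using (\ref{rates}), (\ref{eom}) and (\ref{Np2}), we find
\begin{align}
\cD m&=2kp^2+(1+p)^2\ep_++(1-p)^2\ep_-\,,\label{Dm}\\
\cD n&=3kp^2+\tfrac34\big(p+\tfrac13\big)^2G_++\tfrac32\big(p-\tfrac13\big)^2G_-+2\ep_-\,,\\
\cD\big[U+(1+3p^2)N\big]&=2k+4(G_++G_-)\,.
\end{align}
All three quantities are positive on the horizon, and so they remain positive:
\be
m>0\,,\qquad n>0\,,\qquad \frac{d}{du}(w^2N)=w^2\big[U+(1+3p^2)N\big]>0\,.\label{positive}
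\ee
Note that (\ref{positive}) holds on the whole interval of existence of any local
solution with a non-degenerate horizon.

\subsection{Asymptotic behaviour and conserved quantities}

The function $\nu=N/\rho^2$ obeys $\dot\nu+3(1+p^2)\nu=U/\rho^2\to3g^2$. By
(\ref{pbound}), it eventually lies between two positive constants. Thus $U/N$ is
eventually bounded below by a positive constant, while $U_z/N\to0$. Equation
(\ref{pdot}) then gives $p\to0$, and so $\nu\to g^2$. The scalar equation now
reads
\be
\ddot z+\big(3+o(1)\big)\dot z+\big(2+o(1)\big)z=O(\rho^{-4})\,.
\ee
The limiting equation has solutions $\rho^{-1}$ and $\rho^{-2}$, so Gronwall's
inequality gives $z,p=O(\rho^{-3/4})$. Substituting back, we get
$\nu=g^2+O(\rho^{-3/2})$ and $\ddot z+3\dot z+2z=O(\rho^{-9/4})$. Hence
\be
z=\frac\alpha\rho+\frac\beta{\rho^2}+O(\rho^{-9/4})\,,\qquad
p=-\frac\alpha\rho-\frac{2\beta}{\rho^2}+O(\rho^{-9/4})\,,
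\ee
where $(\phi_1,\phi_2)=2\sqrt3\,(\alpha,\beta)$. By (\ref{Dm}), the function
$\mu=\rho m$ obeys $\dot\mu+3p^2\mu=O(1/\rho)$. It therefore has a limit, which
we call $2M$.

In suitable variables, infinity is a regular point of the equations. Set
$x=1/\rho$, $z=x\zeta$ and $\xi=d\zeta/dx$, so that $p=-x(\zeta+x\xi)$.
Eliminating $N$ in favour of $\mu$, we have
\be
x^2N=g^2+x^2a_1\,,\qquad x^2H=-g^2(x\zeta+3x^2\xi)+x^3a_2\,,
\ee
where the $a_i$ are analytic in $(x,\zeta,\xi,\mu,Q,P)$, including at $x=0$. The
equations become
\be
\frac{d\zeta}{dx}=\xi\,,\qquad
\frac{d\xi}{dx}=-\frac{H/N+x\zeta+3x^2\xi}{x^3}\,,\qquad
\frac{d\mu}{dx}=\frac{3p^2\mu}{x}-\frac{\cD m}{x^2}\,,
\ee
with $\cD m$ given by (\ref{Dm}). All the right-hand sides are analytic at
$x=0$, and we have shown that $(\zeta,\xi,\mu)\to(\alpha,\beta,2M)$. Every black
hole is therefore analytic in $1/\rho$ at infinity. Moreover, by the standard
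dependence of solutions on initial data over a compact interval, \emph{the set
$\cB$ of horizon data that yield black holes is open in $\R^4$, and
$(\alpha,\beta,M)$ are analytic functions on $\cB$}.

From now on we normalise $t$ so that $\chi(\infty)=0$. We find
\be
N=g^2\rho^2+k+3g^2\alpha^2+\frac{8g^2\alpha\beta-2M}{\rho}+\cdots\,,\qquad
Ne^{-2\chi}=g^2\rho^2+k-\frac{2M}{\rho}+\cdots\,.\label{asymp}
\ee
Thus $M$, $Q$ and $P$ agree with the mass and charges used in \cite{lpp}.

\subsection{Thermodynamics}

The temperature and the potentials are
\be
T=\frac{e^{-\chi}U}{4\pi\rho}\Big|_{\rho_0}\,,\qquad
\Phi_Q=4Q\int_{\rho_0}^\infty\frac{e^{6z-\chi}}{\rho^2}\,d\rho\,,\qquad
\Phi_P=4P\int_{\rho_0}^\infty\frac{e^{-6z-\chi}}{\rho^2}\,d\rho\,.
\ee
Consider any variation within $\cB$, taken at fixed $\rho$, and put
$\psi=\delta z$. We add the variation of $\cD N=U$ to the identity
$\cD(6Np\psi)=6Np\dot\psi-U_z\psi$, and obtain
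\be
\cD\big(\delta N+6Np\psi\big)=-\frac8{\rho^2}\big(e^{6z}Q\,\delta Q+e^{-6z}P\,\delta P\big)\,.\label{wald}
\ee
The quantity $w(\delta N+6Np\psi)$ equals $-2T\delta S$ on the horizon. By
(\ref{asymp}), it tends to
$-2\delta M+2g^2(\alpha\,\delta\beta-2\beta\,\delta\alpha)$ at infinity.
Integrating (\ref{wald}) therefore gives
\be
dM=TdS+\Phi_Q\,dQ+\Phi_P\,dP+g^2(\alpha\,d\beta-2\beta\,d\alpha)\,.\label{dM}
\ee
This is the relation found by Wald's method in \cite{lpp,lpw}, and here it holds
for all four independent variations. With $E=M-g^2\alpha\beta$, it becomes
(\ref{first}).

\section{Variation of the Scalar Hair}

In this section we vary $z_0$ with $(\rho_0,Q,P)$ held fixed. Equation
(\ref{wald}) then gives $\delta N=-6Np\psi$, and the linearisation of
(\ref{pdot}) is
\be
L\psi\equiv N\ddot\psi+U\dot\psi+\cV\psi=0\,,\qquad
\cV=6p^2U+2pU_z+\tfrac16U_{zz}\,.\label{jacobi}
\ee
Explicitly,
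\be
\tfrac16\cV=kp^2+\big(p+\tfrac13\big)^2G_++\big(p-\tfrac13\big)^2G_-
-(1+p)^2\ep_+-(1-p)^2\ep_-\,.
\ee
Positive $\cV$ is destabilising. The curvature of the horizon and the scalar
potential both contribute with this sign. We shall show that the charge terms
dominate wherever the scalar is steep, and that the bound $m>0$ is enough
elsewhere.

\subsection{The sign of the potential}

We claim that, on every black hole,
\be
\cV<0\qquad\hbox{wherever}\qquad p^2>\tfrac16\,.\label{Vsign}
\ee
By the reflection and (\ref{pbound}), we may take $1/\sqrt6<p<1$. Let
\be
\begin{aligned}
\hat U&=U+\ep_-=k+G_++G_--\ep_+\,,\\
\hat H&=H-(1-p)\ep_-=kp+\big(p+\tfrac13\big)G_++\big(p-\tfrac13\big)G_--(1+p)\ep_+\,,\\
B&=\tfrac27k+\tfrac13G_++\tfrac1{15}G_-\,.
\end{aligned}
\ee
Note that $\hat H\le H$. Eliminating $\ep_+$, we have
\begin{align}
(1+p)\hat U&=\hat H+k+\tfrac23G_++\tfrac43G_-\,,\label{Uhat}\\
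\tfrac16\cV&=(1+p)\hat H-kp-\tfrac23\big(p+\tfrac13\big)G_+
-\tfrac43\big(p-\tfrac13\big)G_--(1-p)^2\ep_-\,.
\end{align}
The inequalities
\be
p\ge\tfrac27(1+p)\,,\qquad \tfrac23\big(p+\tfrac13\big)\ge\tfrac13(1+p)\,,\qquad
\tfrac43\big(p-\tfrac13\big)\ge\tfrac1{15}(1+p)
\ee
hold for $p\ge\frac25$, $p\ge\frac13$ and $p\ge\frac{23}{57}$ respectively, and
all three thresholds are below $1/\sqrt6$. Hence $\frac16\cV\le-(1+p)\Delta$,
where
\be
\Delta\equiv B-\hat H=\big(\tfrac27-p\big)k-pG_++\big(\tfrac25-p\big)G_-+(1+p)\ep_+\,.
\ee
It suffices to prove that $\Delta>0$.

Consider a maximal interval on which $p>1/\sqrt6$. Its left end is either the
horizon, where $H=0$, or a point where $\dot p\ge0$, so that $H\le0$. In both
cases $\Delta>0$ there. Differentiating with the aid of (\ref{rates}) and
(\ref{pdot}), we find
\be
\begin{aligned}
\dot\Delta-(6p-2)\Delta&=\frac{\hat UH}{N}+(6p-2)\big(p-\tfrac27\big)k-4p(1-p)G_+
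+8\big(p-\tfrac25\big)\big(p-\tfrac12\big)G_-\\
&\ge\frac{\hat UH}{N}-G_+-\tfrac1{50}G_-\,.
\end{aligned}
\ee
Suppose that $\Delta$ has a first zero in the interval. At that point
$H\ge\hat H=B$, and (\ref{Uhat}) gives
$(1+p)\hat U=\frac97k+G_++\frac75G_-$. The bound $n>0$ states that
$N(1+p)<k+\frac14G_++\frac12G_-$. Therefore
\be
\begin{aligned}
N(1+p)\,\dot\Delta&>\big(\tfrac97k+G_++\tfrac75G_-\big)\big(\tfrac27k+\tfrac13G_++\tfrac1{15}G_-\big)\\
&\qquad-\big(G_++\tfrac1{50}G_-\big)\big(k+\tfrac14G_++\tfrac12G_-\big)\\
&=\tfrac1{12}\big(G_+-\tfrac{12}7k\big)^2+\tfrac6{49}k^2+\tfrac1{12}G_-^2
+\tfrac{17}{600}G_+G_-+\tfrac{163}{350}kG_->0\,.
\end{aligned}
\ee
This is impossible at a first zero, and (\ref{Vsign}) follows.

\subsection{Monotonicity of the boundary data}

We now complete the square in (\ref{jacobi}). This is Jacobi's classical device,
known in black hole perturbation theory as an $S$-deformation \cite{ik}. Since
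$d(wN)/du=wU$, for any real $f$ and complex $\psi$ we have
\be
\frac{d}{du}\Big[wN\bar\psi(\dot\psi+f\psi)\Big]
=w\Big[N|\dot\psi+f\psi|^2+\cR|\psi|^2+\bar\psi L\psi\Big]\,,\label{square}
\ee
where $\cR=N\dot f+Uf-Nf^2-\cV$. We choose
\be
f=\max(1-6p^2,\,0)\,.
\ee
This function is continuous. It has only finitely many corners, because $p$ is
analytic and tends to zero.

Where $p^2>\frac16$, we have $\cR=-\cV>0$ by (\ref{Vsign}). Where
$p^2<\frac16$, equation (\ref{pdot}) gives $N\dot f=12p^2U+2pU_z$, and so
\be
\cR=U-\tfrac16U_{zz}-N(1-6p^2)^2=m+5(\ep_++\ep_-)+Np^2(11-36p^2)>0\,.
\ee
Thus $\cR>0$ in both regions.

The bracket on the left of (\ref{square}) vanishes on the horizon. At infinity,
$\psi=\delta\alpha/\rho+\delta\beta/\rho^2+O(\rho^{-3})$ and $f=1+O(\rho^{-2})$,
so the bracket tends to $-g^2\,\overline{\delta\alpha}\,\delta\beta$. Taking
$\psi=\partial z/\partial z_0$, which equals 1 on the horizon, we conclude that
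\be
-g^2\,\frac{\partial\alpha}{\partial z_0}\,\frac{\partial\beta}{\partial z_0}
=\int_{u_0}^\infty w\Big[N(\dot\psi+f\psi)^2+\cR\psi^2\Big]du>0\label{key}
\ee
at every point of $\cB$.

\subsection{Radial stability}

The same identity controls time-dependent perturbations that preserve the
spherical or planar symmetry. (Such perturbations of neutral hairy black holes
were studied in \cite{aao}.) Let $N$, $\chi$ and $z$ in (\ref{ansatz}) depend
also on $t$. To first order, the first two equations in (\ref{eom}) are
unchanged. The right-hand side of the third gains the term
$\rho^2e^{2\chi}\partial_t^2z/N$, and the momentum constraint is
$\partial_tN=-6Np\,\partial_tz$. A mode $\delta z=e^{\lambda t}\psi(\rho)$ with
$\lambda\ne0$ therefore obeys
\be
L\psi=\lambda^2\rho^2e^{2\chi}N^{-1}\psi\,.
\ee

Suppose that ${\rm Re}\,\lambda>0$. Regularity on the future horizon requires
$\psi\sim(\rho-\rho_0)^{\lambda/(4\pi T)}$. The horizon term in (\ref{square})
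then vanishes and all the integrals converge, giving
\be
-g^2\,\overline{\delta\alpha}\,\delta\beta=I_1+\lambda^2I_2\,,\qquad I_1>0\,,\quad I_2>0\,.
\ee
If the boundary condition is $\delta\phi_1=0$, or
$\delta\phi_2=\kappa\,\delta\phi_1$ with $\kappa\ge0$, the left-hand side is real
and non-positive. Then $\lambda^2<0$, which is a contradiction. Hence none of
the black holes has a growing radial mode with these boundary conditions. This
applies in particular to the exact dyon of \cite{lpp}.

\section{Existence and Uniqueness}

We now prove (I). We shall show that the map
\be
\Pi:\ (\rho_0,z_0,Q,P)\longmapsto(\rho_0,\alpha,Q,P)
\ee
is a covering of a connected domain by $\cB$, and then count its sheets at a
single point.

\subsection{The range of the entropy}

Since $U>0$ on the horizon, $\Pi$ takes values in the open set
\be
\Omega=\big\{(\rho_0,\alpha,Q,P):\ \rho_0>0\,,\ \ U(\rho_0,z)>0\hbox{ for some }z\big\}\,.
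\ee
Scaling $(Q,P)$ towards zero increases $U$, and $\Omega$ contains all points
with $Q=P=0$. Hence $\Omega$ is connected.

We shall need the following fact:
\be
U=U_z=0\ \hbox{ at }(\rho_0,z_0)\quad\Longrightarrow\quad
U(\rho_0,z)\le0\ \hbox{ for all }z\,.\label{descartes}
\ee
Indeed, $e^{6z}U$ is a polynomial in $e^{2z}$ whose coefficients change sign at
most twice. By Descartes' rule, a double positive root requires $PQ\ne0$ and
excludes any other positive root. Since $U$ is then negative for large $|z|$, it
is nowhere positive.

If $PQ=0$, then $U$ is unbounded above in $z$, and every $\rho_0>0$ is allowed.
If $PQ\ne0$, then $\max_zU$ increases strictly from $-\infty$ to $+\infty$ with
$\rho$. By (\ref{descartes}), its zero is the unique radius at which
$U\pm\frac16U_z=0$ can be solved, and these are the equations
(\ref{attractor}). Thus $\Omega$ is precisely the region $S>S_*(Q,P)$.

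\subsection{A maximum principle}

The size of the scalar is controlled by its boundary coefficient. We claim that
\be
\rho\sinh z\le\max\Big\{\alpha\,,\ \Big(\frac{2P^2}{g^2\rho_0}\Big)^{1/3}\Big\}\,,\qquad
-\rho\sinh z\le\max\Big\{-\alpha\,,\ \Big(\frac{2Q^2}{g^2\rho_0}\Big)^{1/3}\Big\}\,.\label{maxp}
\ee
It is enough to prove the first inequality. The function $y=\rho\sinh z$ tends
to $\alpha$, and $\dot y=\rho\,(p+\theta)\cosh z$, where $\theta=\tanh z$. If
$\sup y>\max(\alpha,0)$, the supremum is attained at a point with $z>0$.

If this point is outside the horizon, then $p=-\theta$ and
$\dot p\le-\dot\theta=\theta(1-p^2)$. From (\ref{pdot}) and $m>0$, we obtain
\be
\theta U-\tfrac16U_z<\theta\big[k+\tfrac13(G_++G_-)\big]\,.\label{atmax}
\ee
If the point is on the horizon, then $p\le-\theta$ and $H=0$. The left-hand side
of (\ref{atmax}) equals $(\theta+p)U\le0$, so (\ref{atmax}) holds again. After
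multiplication by $\cosh z$, this inequality becomes
\be
2g^2\rho^2\sinh^3z<e^z\ep_--e^{-z}\ep_+\,.
\ee
The right-hand side is at most $4P^2/\rho^2$. Hence $g^2y^3<2P^2/\rho_0$, which
proves (\ref{maxp}).

\subsection{Counting the solutions}

By (\ref{key}), $\partial\alpha/\partial z_0$ never vanishes, so $\Pi$ is a local
analytic diffeomorphism. To show that $\Pi:\cB\to\Omega$ is proper, take a
sequence of black holes whose images converge to a point of $\Omega$. By
(\ref{maxp}), they obey $\rho\,|\sinh z|\le C$ with a common constant $C$. We
may therefore pass to a subsequence for which $z_0$ also converges.

The limiting horizon data satisfy $U\pm\frac16U_z\ge0$, by (\ref{horizon}). If
$U$ vanished, so would $U_z$, and (\ref{descartes}) would contradict the
assumption that the limit lies in $\Omega$. Hence $U>0$, and the limiting data
define a local solution. On its maximal interval of existence with $N>0$,
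continuous dependence on the data gives
\be
|p|\le1\,,\qquad \rho\,|\sinh z|\le C\,.
\ee
Suppose that this interval ends at a finite value of $u$. The function $N$ is
bounded above, since $\dot N\le U$. It is also bounded away from zero near the
endpoint, since $w^2N$ increases by (\ref{positive}) and $\dot w/w\le4$. The
solution can then be continued, which is a contradiction. It therefore extends
to infinity, where $z\to0$, and it is a black hole. This proves that $\Pi$ is
proper.

For a proper local diffeomorphism into a connected manifold, every point has the
same finite number of preimages. At $Q=P=\alpha=0$, the bounds (\ref{maxp})
force $z\equiv0$, and the only preimage is the Schwarzschild-AdS black hole of
radius $\rho_0$. Hence $\Pi$ is an analytic diffeomorphism of $\cB$ onto
$\Omega$, and (I) is proved.

\section{Thermodynamics and Scalar Boundary Conditions}

\subsection{Convexity and a lower bound for the energy}

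We may now regard $E$ and $\beta$ as analytic functions of $(S,Q,P,\alpha)$.
From (\ref{first}) and (\ref{key}),
\be
\frac{\partial E}{\partial\alpha}=-3g^2\beta\,,\qquad
\frac{\partial^2E}{\partial\alpha^2}=-3g^2\frac{\partial\beta}{\partial\alpha}>0\,.\label{Ealpha}
\ee
For the lower bound we use a superpotential, as in the energy bounds for
Einstein-scalar theories \cite{hertog,fhr}. The function
$W=\frac14(3e^z+e^{-3z})=1+\frac32z^2-z^3+\cdots$ satisfies
$3W^2-\frac13W_z^2=3\cosh2z$. It follows that $Z=k+g^2\rho^2W^2-N$ obeys
\be
\cD Z=3kp^2+3g^2\rho^2\big(pW+\tfrac13W_z\big)^2+\ep_++\ep_-\,.
\ee
Now $Z>0$ on the horizon, and (\ref{asymp}) gives $wZ\to2(E-g^2\alpha^3)$ at
infinity. Therefore
\be
2(E-g^2\alpha^3)>3\int_{u_0}^\infty w\Big[kp^2+g^2\rho^2\big(pW+\tfrac13W_z\big)^2\Big]du\,.\label{bound}
\ee
Combining this with its reflection gives $E>g^2|\alpha|^3$, which completes the
proof of (II).

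For spherical horizons we can say more. At fixed $(S,Q,P)$,
\be
E\mp g^2\alpha^3\to\infty\qquad\hbox{as}\quad|\alpha|\to\infty\qquad(k=1)\,.\label{coercive}
\ee
To prove this, suppose that $2(E-g^2\alpha^3)\le C$. Let $\rho_1=\max(\rho_0,2C)$
and $u_1=\log\rho_1$. Since $d(e^{-\chi})/du=3p^2e^{-\chi}$, the first term in
(\ref{bound}) gives $\rho_1(1-e^{-\chi(\rho_1)})\le C$. Thus $w\ge\frac12\rho$
for $\rho\ge\rho_1$, and
\be
\int_{u_1}^\infty\rho\,p^2\,du\le\frac{\rho_1}3\,,\qquad
\int_{u_1}^\infty\rho^3\big(pW+\tfrac13W_z\big)^2du\le\frac{\rho_1}{3g^2}\,.
\ee
Because $\int_{u_1}^\infty du/\rho=1/\rho_1$, the first estimate and the
Cauchy-Schwarz inequality give $|z|<1$ for $\rho\ge\rho_1$. The function
$v=\frac14\rho\,(e^{3z}-e^{-z})$ tends to $\alpha$, and satisfies
$\dot v=\rho e^{2z}(pW+\frac13W_z)$. The second estimate then gives
$|\alpha-v(\rho_1)|\le e^2/g$, and hence
\be
|\alpha|\le\tfrac14e^3\rho_1+e^2/g\,.
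\ee
So $\alpha$ is bounded wherever $E-g^2\alpha^3$ is bounded above. This and its
reflection prove (\ref{coercive}).

\subsection{Dyons with AdS-invariant boundary conditions}

Fix $(S,Q,P)$ with $S>S_*(Q,P)$. The energy is strictly convex in $\alpha$, and
grows faster than linearly in both directions. By (\ref{Ealpha}), \emph{the map
$\phi_1\mapsto\phi_2$ is therefore a decreasing diffeomorphism of $\R$ onto
$\R$}. There is exactly one black hole for each prescribed value of $\phi_1$, and
exactly one for each prescribed value of $\phi_2$. More generally, there is
exactly one that obeys $\phi_2=b(\phi_1)$, for any continuous non-decreasing
function $b$.

The remaining AdS-invariant conditions are $\beta=c\,\alpha^2$ \cite{hm}, which
is to say $\phi_2=c\,\phi_1^2/(2\sqrt3)$. As in designer gravity \cite{hh}, the
solutions that obey them are the critical points of an effective potential, here
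\be
E_c(\alpha)=E+c\,g^2\alpha^3\,.
\ee
If $|c|<1$, then $E_c>(1-|c|)g^2|\alpha|^3$, and so $E_c$ attains a minimum. If
$k=1$, the same is true for $c=\pm1$ by (\ref{coercive}). This proves (III). The
endpoint $c=1$ is of special interest, since it is the condition satisfied by
the purely electric solution of \cite{lpp} and by its supersymmetric limit. We
see that the same boundary condition admits spherical black holes with any
magnetic charge.

For each of these boundary conditions, the last term in (\ref{dM}) vanishes.
Along any smooth branch of such solutions, we therefore have
\be
dM=TdS+\Phi_Q\,dQ+\Phi_P\,dP\,,
\ee
with no relation imposed between $Q$ and $P$. For $\phi_1=0$ or $\phi_2=0$, a
single analytic branch covers the whole region $S>S_*(Q,P)$. When $|Q|=|P|$,
uniqueness and the reflection symmetry show that this branch is the
Reissner-Nordstr\"om-AdS black hole. When $|Q|\ne|P|$, we have
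$U_z(\rho,0)\ne0$, and the scalar is necessarily non-trivial.

\subsection{The conjugate pair $(X,Y)$}

For $\phi_1\ne0$, the last term in (\ref{dM}) is $XdY$, with
\be
X=\tfrac1{12}g^2\phi_1^3\,,\qquad Y=\frac{\phi_2}{\phi_1^2}\,.
\ee
At fixed $(S,Q,P)$, the function $Y$ cannot be constant on an interval of
$\phi_1$. If it were, analyticity would give $\phi_2=Y\phi_1^2$ for all $\phi_1$,
and this is not strictly decreasing. Hence $(S,Q,P,Y)$ are local coordinates on
an open dense subset of the family. Since $T>0$, so are $(M,Q,P,Y)$. This is the
independence conjectured in \cite{lpp}.

Globally, the natural conjugate pair is $(\phi_1,-\frac14g^2\phi_2)$. The
Legendre transformation in this pair is defined on the entire family, and gives
a single-valued function of $(S,Q,P,\phi_2)$:
\be
\widetilde E=M+\tfrac16g^2\phi_1\phi_2\,,\qquad
d\widetilde E=TdS+\Phi_Q\,dQ+\Phi_P\,dP+\tfrac14g^2\phi_1\,d\phi_2\,.
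\ee

\section{Conclusions}

We have shown that the non-extremal static black holes of the theory
(\ref{lag}), with spherical or planar symmetry, form a single four-parameter
family. It is labelled by the entropy, the two charges and the boundary
coefficient $\phi_1$, and the only restriction is $S>S_*(Q,P)$. The exact dyon
of \cite{lpp} is a three-parameter subfamily, along which the scalar boundary
condition varies. This is the origin of the extra term in its first law. Other
subfamilies keep an AdS-invariant scalar boundary condition fixed while both
charges vary freely, and these obey the ordinary first law.

Our results do not cover extremal or hyperbolic horizons, and the stability
statement concerns only radial modes within the truncation (\ref{lag}). We have
not claimed uniqueness for $\phi_2\propto\phi_1^2$, where hairy and hairless
black holes are known to coexist in a related truncation \cite{hm}. The static
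and rotating eight-charge solutions \cite{cc,malu,wz} should also admit
independent scalar hair. Our proofs of (\ref{pbound}) and (\ref{Vsign}) use the
fact that there is only one scalar, and the corresponding classification in the
full STU model remains open.

\end{document}
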